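\documentclass[a4paper,leqno,12pt]{amsart}
\usepackage{amssymb}
\usepackage{fullpage}

\newcommand{\mz}{\mathbb{Z}}
\newcommand{\F}[1]{\mathbb{F}_{#1}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\sd}{\mathbin{\triangle}}

\newtheorem{theo}{Theorem}
\newtheorem{defi}{Definition}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{remark}[proposition]{Remark}

\title{Amalgams over retracts, the Haagerup property and the loop braid groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We characterize the doubles which have the Haagerup property, and deduce that this property is preserved by amalgamated products and HNN-extensions over retracts. The analogous statement for CAT(0) cube complexes is false. The obstruction shows that the loop braid groups on three or more loops have no metrically proper action on any CAT(0) cube complex, of finite or infinite dimension.
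\end{abstract}

\maketitle

\section*{Introduction}

All the groups in this paper are countable and discrete.

\begin{defi}[\cite{Cherix}]
An isometric action of a group $G$ on a metric space is \emph{proper} if, for a point $o$ and for every $R>0$, the set $\{g\in G : d(o,go)\leq R\}$ is finite. The group $G$ has the \emph{Haagerup property} if it has a proper affine isometric action on a real Hilbert space.
\end{defi}

When does this property pass from the vertex groups of a graph of groups to its fundamental group? This is one of the problems raised in \cite[Chapter 7]{Cherix}. It does when the edge groups are finite \cite[Chapter 6]{Cherix}. It does not in general, since $\mz^2\rtimes \mathrm{SL}_2(\mz)$ is an amalgam of two amenable groups. Gal \cite{Gal} obtained partial results by gluing affine actions along a common subspace. Antol\'{\i}n and Dreesen \cite{AD} proved that the property is stable under graph products, see also \cite{DG}. Graph products are iterated amalgams $A*_C(C\times B)$ in which $C$ is a retract of $A$ of a very particular kind. To our knowledge the case of arbitrary retracts has remained open, even for $A*_C(C\times\mz)$. We settle it by means of the following characterization.

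\begin{theo}\label{doubles}
Let $P$ be a group with the Haagerup property and let $C$ be a subgroup of $P$. The following are equivalent:
\begin{enumerate}
\item the double $P*_CP$ has the Haagerup property;
\item the group $\langle P,y \mid [y,c]=1,\ c\in C\rangle$ has the Haagerup property;
\item there are a group $Q$ with the Haagerup property and two homomorphisms $\alpha,\beta\colon P\to Q$ such that $C=\{g\in P:\alpha(g)=\beta(g)\}$.
\end{enumerate}
\end{theo}

Condition (3) holds with $Q=P$ when $C$ is a retract, the centralizer of an element, or the fixed subgroup of an endomorphism. The problem for retracts then has a complete answer.

\begin{theo}\label{retracts}
Let $\Lambda$ be a finite connected graph. Consider the graphs of groups over $\Lambda$ whose vertex groups have the Haagerup property, and in which the image of each edge group in each adjacent vertex group is a retract. Their fundamental groups all have the Haagerup property if and only if the first Betti number of $\Lambda$ is at most $1$.
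\end{theo}

This covers all amalgamated products and HNN-extensions over retracts. It applies for instance to the even Artin groups of FC type. Theorem \ref{doubles} also shows that limit groups over a torsion-free hyperbolic group inherit the Haagerup property from it.

The usual way of proving the Haagerup property for such groups is to find a proper action on a space with walls, or equivalently on a CAT(0) cube complex \cite{HP,CN,Nica}. We show that Theorem \ref{retracts} cannot be obtained in this way. The obstruction occurs in a classical family of groups.

\begin{defi}
The \emph{loop braid group} $LB_n$ is the group of automorphisms of the free group $\F{n}=\langle x_1,\dots,x_n\rangle$ which send each $x_i$ to a conjugate of some $x_j$. The \emph{McCool group} $P\Sigma_n$ is the finite-index subgroup of those which send each $x_i$ to a conjugate of itself.
\end{defi}

See \cite{Damiani} for the description of $LB_n$ as a group of motions of $n$ circles in $\mathbb R^3$. It contains the braid group $B_n$, which for $n\geq4$ is not virtually cocompactly cubulated \cite{HJP,Haettel}. These results do not exclude proper actions which are not cocompact. As far as we know, the existence of such actions of $LB_n$ was open for every $n\geq3$.

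\begin{theo}\label{loops}
The groups $LB_n$ and $P\Sigma_n$ act properly on a CAT(0) cube complex if and only if $n\leq 2$. No assumption is made on the dimension or the local finiteness of the complex.
\end{theo}

Both halves of the paper start from an idea of Gautero \cite{Gautero}. He studied the group of Formanek and Procesi, an HNN-extension of $\F{n}\times\F{n}$ whose stable letter conjugates one factor to a diagonal. To the horizontal and vertical walls he added \emph{vertizontal} ones, which mix the two factors and so can be continued across the stable letter. We carry out this mixing in Hilbert space, where one can take sums and differences of the two factors. The sums are continued straight across the stable letter, and the differences are turned into new orthogonal directions. This gives Theorems \ref{doubles} and \ref{retracts}. We then show that actual walls can mix two commuting groups only through virtually abelian quotients, which gives Theorem \ref{loops}. Our proofs do not use the results of \cite{Gautero}. They recover the Haagerup property claimed there, but show that the cubical part of \cite[Theorem 1]{Gautero} cannot hold (Remark \ref{FP}).

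The method leaves two natural questions undecided.

\medskip
\noindent\emph{Question: Does $LB_n$ have the Haagerup property for $n\geq3$? Does $B_n$ act properly on an infinite-dimensional CAT(0) cube complex for $n\geq 4$?}

\section{Preliminaries}

\subsection{The Haagerup property}\label{facts}

We use the following facts, for which we refer to \cite[Chapters 2 and 6]{Cherix}.
\begin{enumerate}
\item[(H1)] A group has the Haagerup property if and only if it carries a proper conditionally negative definite function.
\item[(H2)] Free groups and amenable groups have the property. It passes to subgroups, to finite direct products and to increasing unions.
\item[(H3)] If $N$ is normal in $G$, if $N$ has the property and if $G/N$ is amenable, then $G$ has the property.
\end{enumerate}
Let $G$ act on a set $\Omega$ and let $o\in\Omega$. If $\iota$ is a map from $\Omega$ to a Hilbert space such that the kernel $k(x,x')=\|\iota(x)-\iota(x')\|^2$ is $G$-invariant, then $g\mapsto k(o,go)$ is conditionally negative definite. The distance of a tree is such a kernel.

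\subsection{Walls and commensurated sets}\label{comm}

Let $\Gamma$ act by automorphisms on a CAT(0) cube complex with a base vertex $o$. Let $X$ be the set of half-spaces and let $A\subset X$ be the set of those which contain $o$. For $g\in\Gamma$ the number
$$\ell(g)=|A\sd gA|$$
is twice the combinatorial distance from $o$ to $go$. In particular it is finite: $A$ is \emph{commensurated} by $\Gamma$. The CAT(0) distance is at most the combinatorial one. Hence, if $\ell$ is bounded on an infinite subset of $\Gamma$, the action is proper for neither metric.

\section{Trees of Hilbert spaces}

\subsection{Definition and gluing}

\begin{definition}
A \emph{tree of Hilbert spaces} consists of a countable tree $T$, a real affine Hilbert space $\cH_v$ for each vertex $v$, and a real affine Hilbert space $D_e$ for each edge $e$, with affine isometric embeddings of $D_e$ into the spaces of the two endpoints of $e$. An \emph{action} of $\Gamma$ on it is an action on $T$, lifted to an action by affine isometries $\cH_v\to\cH_{\gamma v}$ and $D_e\to D_{\gamma e}$ which commute with the embeddings.
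\end{definition}

Let $x\in\cH_v$ and $x'\in\cH_w$, and let $e_1,\dots,e_n$ be the geodesic from $v$ to $w$. Set $p_0=x$. For $1\leq i\leq n$ let $p_i$ be the orthogonal projection of $p_{i-1}$ to $D_{e_i}$, taken in the space of the initial vertex of $e_i$. We also regard $p_i$ as a point in the space of the terminal vertex of $e_i$. Define
\begin{equation}\label{kernel}
k(x,x')=\sum_{i=1}^n\|p_{i-1}-p_i\|^2+\|p_n-x'\|^2 .
\end{equation}
This kernel on $\bigsqcup_v\cH_v$ is invariant under any action. The next lemma is an orthogonal gluing of the kind used in \cite{Gal}. The explicit formula \eqref{kernel} is what will give properness.

\begin{lemma}\label{gluing}
There is a map $\iota$ from $\bigsqcup_v\cH_v$ to a Hilbert space $\cK$ such that $k(x,x')=\|\iota(x)-\iota(x')\|^2$ for all $x,x'$.
\end{lemma}

\begin{proof}
Choose a root $v_0$ and an origin in $\cH_{v_0}$. For $v\neq v_0$ let $e(v)$ be the first edge from $v$ towards $v_0$, and let $v^-$ be its other endpoint. Let $N_v$ be the space of vectors of $\cH_v$ orthogonal to $D_{e(v)}$. Each point of $\cH_v$ is uniquely a sum $p+\nu$ with $p\in D_{e(v)}$ and $\nu\in N_v$. Set
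$$\cK=\cH_{v_0}\oplus\bigoplus_{v\neq v_0}N_v .$$
Let $\iota_{v_0}$ be the inclusion, and define inductively $\iota_v(p+\nu)=\iota_{v^-}(p)+\nu$. Each $\iota_v$ is an affine isometric embedding, and $\iota_v$ agrees with $\iota_{v^-}$ on $D_{e(v)}$. We may thus view all the $\cH_v$ and $D_e$ as affine subspaces of $\cK$.

Fix an edge $e$. Let $\cK'$ be the closed sum of the $N_u$, over the vertices $u$ which $e$ separates from $v_0$. Let $\cK''$ be its orthogonal complement. The vertex spaces on the side of $v_0$ lie in $\cK''$, and so does $D_e$. The vertex spaces on the other side lie in $D_e+\cK'$.

Let $x$ and $x'$ belong to vertex spaces on opposite sides of $e$, and let $p$ be the projection of $x$ to $D_e$. If $x'$ is on the side of $v_0$, then $x-p\in\cK'$ and $p-x'\in\cK''$. If $x$ is on the side of $v_0$, then $x-p$ lies in $\cK''$ and is orthogonal to $D_e$, whereas $p-x'$ is the sum of a vector parallel to $D_e$ and a vector of $\cK'$. In both cases
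$$\|x-x'\|^2=\|x-p\|^2+\|p-x'\|^2 .$$
Apply this with $e=e_1$, so that $p=p_1$. Formula \eqref{kernel} follows by induction on $n$.
\end{proof}

\subsection{A proper action}

\begin{proposition}\label{proper}
Let $\Gamma$ act on a tree of Hilbert spaces. Assume that:
\begin{enumerate}
\item the stabilizer of some vertex $v_0$ acts properly on $\cH_{v_0}$;
\item for each vertex $v$, each bounded subset of $\cH_v$ meets $D_e$ for only finitely many edges $e$ incident to $v$.
\end{enumerate}
Then $\Gamma$ has the Haagerup property.
\end{proposition}

\begin{proof}
Let $o\in\cH_{v_0}$. By Lemma \ref{gluing} the function
$$f(\gamma)=k(o,\gamma o)+d_T(v_0,\gamma v_0)$$
is conditionally negative definite. Assume that $f(\gamma)\leq R$. Let $e_1,\dots,e_n$ be the geodesic from $v_0$ to $\gamma v_0$, and let $o=p_0,\dots,p_n$ be the points in \eqref{kernel}. Then $n\leq R$, and $D_{e_i}$ is at distance at most $\sqrt R$ from $p_{i-1}$.

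The point $p_{i-1}$ is determined by $e_1,\dots,e_{i-1}$. By (2), once these edges are chosen there are finitely many choices for $e_i$. So there are finitely many possible geodesics.

Fix one of them. This determines $p_n$ and the coset of $\gamma$ modulo the stabilizer of $v_0$. Since $\|p_n-\gamma o\|\leq\sqrt R$, assumption (1) leaves finitely many choices for $\gamma$. Thus $f$ is proper, and (H1) applies.
\end{proof}

\section{Vertizontal subspaces}

Let $P$, $Q$, $\alpha$, $\beta$ and $C$ be as in condition (3) of Theorem \ref{doubles}. Choose proper affine isometric actions of $P$ on a Hilbert space $\mathcal F$ and of $Q$ on a Hilbert space $\mathcal E$. Let $P$ act on $\cH=\mathcal F\oplus\mathcal E\oplus\mathcal E$ by
$$g\cdot(w,u,u')=(gw,\ \alpha(g)u,\ \beta(g)u').$$
This action is proper. We think of the two copies of $\mathcal E$ as horizontal and vertical. Doubling a representation in order to use the symmetry between the copies is also familiar from Popa's malleable deformations \cite{Popa}.

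\begin{definition}
The \emph{vertizontal subspace} of $\cH$ is $D=\{(w,u,u): w\in\mathcal F,\ u\in\mathcal E\}$.
\end{definition}

\begin{lemma}\label{finite}
The subspace $D$ is $C$-invariant. Each bounded subset of $\cH$ meets $gD$ for only finitely many cosets $gC\in P/C$.
\end{lemma}

\begin{proof}
The first assertion holds because $\alpha=\beta$ on $C$. The distance from $(w,u,u')$ to $D$ is $\|u-u'\|/\sqrt2$. Hence
$$\sqrt2\, d(0,gD)=\sqrt2\, d(g^{-1}\cdot 0,D)=\|\alpha(g)^{-1}\cdot0-\beta(g)^{-1}\cdot0\|=\|\beta(g)\alpha(g)^{-1}\cdot0\| .$$
Since $Q$ acts properly on $\mathcal E$, a bound on $d(0,gD)$ leaves finitely many values for $\beta(g)\alpha(g)^{-1}$. Two elements $g,h$ give the same value if and only if $\beta(h^{-1}g)=\alpha(h^{-1}g)$, that is if and only if $gC=hC$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{doubles}]
Let $\Gamma=\langle P,y\mid [y,c]=1,\ c\in C\rangle$.

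Assume (3). The Bass--Serre tree of $\Gamma$ has vertex set $\Gamma/P$ and edge set $\Gamma/C$, the edge $\gamma C$ joining $\gamma P$ to $\gamma yP$. Take as vertex spaces the fibres of $\Gamma\times_P\cH\to\Gamma/P$, and as edge spaces the fibres of $\Gamma\times_CD\to\Gamma/C$. The two embeddings of an edge space are
$$[\gamma,d]\longmapsto[\gamma,d]\qquad\text{and}\qquad[\gamma,d]\longmapsto[\gamma y,d].$$
The second one is well defined because $y$ commutes with $C$. We get a tree of Hilbert spaces with an action of $\Gamma$.

The edges at the vertex $P$ are the $gC$ and the $gy^{-1}C$, with $gC\in P/C$. In both cases the image of the edge space is $gD$. There is only one orbit of vertices, so Lemma \ref{finite} and Proposition \ref{proper} give (2).

By Britton's lemma the subgroup $\langle P,yPy^{-1}\rangle$ of $\Gamma$ is isomorphic to $P*_CP$. Thus (2) implies (1). Finally, the two canonical embeddings of $P$ in $Q=P*_CP$ agree exactly on $C$, so (1) implies (3).
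\end{proof}

\section{The Haagerup property and retracts}

\subsection{Graphs of groups}

\begin{proposition}\label{amalgam}
Let $G_1$ and $G_2$ have the Haagerup property, and let $C$ be a retract of both. Then $G_1*_CG_2$ has the Haagerup property.
\end{proposition}

\begin{proof}
Let $r_i\colon G_i\to C$ be the retractions. Set $P=G_1\times G_2$ and $C'=\{(c,c):c\in C\}$. Then $C'$ is the fixed subgroup of the endomorphism $(g_1,g_2)\mapsto(r_1(g_1),r_1(g_1))$ of $P$. By Theorem \ref{doubles} the group $P*_{C'}P$ has the Haagerup property.

Map $G_1$ to the first copy of $P$ by $g\mapsto(g,r_1(g))$, and $G_2$ to the second copy by $g\mapsto(r_2(g),g)$. These maps are injective and agree on $C$. The preimage of $C'$ under each of them is $C$. They therefore send reduced words to reduced words, and embed $G_1*_CG_2$ in $P*_{C'}P$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{retracts}]
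Suppose first that $\Lambda$ is a tree. We prove by induction on the number of edges that the fundamental group $G$ has the Haagerup property and retracts onto each vertex group.

Removing a leaf gives $G=G_1*_CG_2$, where $G_2$ is the group of the leaf. The group $C$ is a retract of $G_2$. It is also a retract of a vertex group of $G_1$, hence of $G_1$ by induction. Proposition \ref{amalgam} applies. Moreover $G$ retracts onto $G_1$ by retracting $G_2$ onto $C$, and onto $G_2$ in the same way. This completes the induction.

Suppose that the first Betti number is $1$. The kernel of the natural map $G\to\pi_1(\Lambda)=\mz$ is the fundamental group of the induced graph of groups over the universal cover of $\Lambda$. It is the increasing union of the groups carried by finite subtrees, and these have the Haagerup property by the first case. We conclude by (H2) and (H3).

Suppose finally that the first Betti number is $k\geq2$. Take all vertex and edge groups equal to $\mz^2$. Use the identity along a maximal tree. Along the $k$ remaining edges use a basis of a free subgroup $\F{k}$ of $\mathrm{SL}_2(\mz)$. The fundamental group is $\mz^2\rtimes\F{k}$. It has property (T) relative to $\mz^2$ \cite{Burger}, and so does not have the Haagerup property.
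\end{proof}

\subsection{Two applications}

An Artin group is \emph{even} if all its finite labels are even. It is \emph{of FC type} if each set of generators with no infinite label generates a finite Coxeter group.

\begin{corollary}
Every even Artin group of FC type has the Haagerup property.
\end{corollary}

\begin{proof}
We argue by induction on the size of the generating set $S$. Since the labels are even, killing the generators outside a subset $S'$ retracts the Artin group $A_S$ onto $A_{S'}$. If two generators $s,t$ have an infinite label, then
$$A_S=A_{S\setminus\{s\}}*_{A_{S\setminus\{s,t\}}}A_{S\setminus\{t\}}$$
and Proposition \ref{amalgam} applies.

Otherwise the Coxeter group is finite. An irreducible finite Coxeter group with even labels has rank at most $2$. So $A_S$ is a direct product of infinite cyclic groups and dihedral Artin groups. The latter are free-by-cyclic, and we conclude by (H2) and (H3).
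\end{proof}

A group $G$ is \emph{fully residually} $\Gamma$ if each finite subset of $G$ is mapped injectively by some homomorphism $G\to\Gamma$.

\begin{corollary}
Let $\Gamma$ be a torsion-free hyperbolic group with the Haagerup property. Then every finitely generated, fully residually $\Gamma$ group has the Haagerup property.
\end{corollary}

\begin{proof}
By a theorem of Kharlampovich and Myasnikov \cite{KM}, such a group embeds in a group obtained from $\Gamma$ by finitely many extensions of centralizers
$$P\ \leadsto\ \langle P,y\mid [y,c]=1,\ c\in C_P(u)\rangle,\qquad u\in P.$$
The centralizer $C_P(u)$ is the subgroup on which the identity and the conjugation by $u$ agree. By Theorem \ref{doubles}, each step preserves the Haagerup property.
\end{proof}

This applies in particular to the torsion-free cocompact lattices of $\mathrm{SU}(n,1)$.

\section{Walls and commuting subgroups}

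In this section $\Gamma$ acts on a set $X$, the subset $A\subset X$ is commensurated, and $\ell(g)=|A\sd gA|$ as in \S\ref{comm}. Lemmas \ref{basic} and \ref{centralizer} are close to the analysis of normal subgroups and direct products by Cornulier \cite{Cornulier}. We include proofs of the statements that we need.

\subsection{Definition and centralizers}

\begin{definition}
Let $L$ be a finitely generated subgroup of $\Gamma$. An $L$-orbit $O\subset X$ is \emph{cut} if $O\cap A$ and $O\setminus A$ are both infinite. A cut orbit is \emph{tame} if $L$ acts on it through a virtually abelian group, and \emph{wild} otherwise. We denote by $W(L)$ the union of the wild orbits of $L$.
\end{definition}

\begin{lemma}\label{basic}
Let $L$ be a finitely generated subgroup of $\Gamma$.
\begin{enumerate}
\item There are finitely many cut $L$-orbits.
\item Each $g\in\Gamma$ sends the cut orbits of $L$ to the cut orbits of $gLg^{-1}$.
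\item There is a constant $M$ such that, for every $u\in L$, at most $M$ points of $A\sd uA$ lie outside the cut orbits of $L$.
\end{enumerate}
\end{lemma}

\begin{proof}
An orbit which meets both $A$ and its complement meets $A\sd sA$ for some $s$ in a fixed finite symmetric generating set of $L$. So there are finitely many such orbits, which gives (1). It also follows that, outside the cut orbits, $A$ differs from an $L$-invariant set by a finite set $E$. This gives (3) with $M=2|E|$. Assertion (2) holds because $A\sd gA$ is finite.
\end{proof}

\begin{lemma}\label{centralizer}
Let $L$ be a finitely generated subgroup of $\Gamma$. The centralizer of $L$ preserves $W(L)$ and acts on it through a finite group.
\end{lemma}

\begin{proof}
By Lemma \ref{basic} the centralizer permutes the finitely many cut orbits. It does so by isomorphisms of $L$-sets, so it preserves $W(L)$. Let $O$ be a cut orbit, and let $Z$ be the group of permutations of $O$ induced by the elements of the centralizer which preserve $O$. It suffices to prove that $O$ is tame when $Z$ is infinite.

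We write $A$ for $A\cap O$, and take complements in $O$. The Schreier graph of $L$ on $O$ is connected and locally finite. The group $Z$ acts on it by automorphisms, and freely on the vertices, since $L$ is transitive on $O$. Finitely many edges join $A$ to $A^c$. Let $B$ be a finite connected subgraph containing them. As $Z$ is infinite, there is $z\in Z$ with $zB\cap B=\emptyset$.

The connected graph $zB$ is contained in one of the sets $A$, $A^c$. Let $U$ be the other one. Likewise let $V$ be that one of $zA$, $zA^c$ which is disjoint from $B$. An edge leaving $U\cap V$ would belong to $B$ or to $zB$, and both are disjoint from $U\cap V$. Hence $U\cap V=\emptyset$. Now $A\sd zA$ is finite, so $A\cap zA$ and $A^c\cap zA^c$ are infinite. Therefore one of $A$, $zA$ contains the other. They are distinct, because $A$ contains one endpoint but not the other of some edge of $B$. Replacing $z$ by $z^{-1}$ if necessary, we have $zA\subsetneq A$. In particular $z$ has infinite order.

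Let $x\in O$. Choose a finite connected subgraph $Y$ which contains $x$ and meets both $A$ and $A^c$. For $|n|$ large $z^nB$ is disjoint from $Y$, so $Y$ lies in $z^nA$ or in its complement. For $n$ large and positive we have $z^nA\subset A$, whence $x\notin z^nA$. For $n$ large and negative we have $z^nA\supset A$, whence $x\in z^nA$. So $x\in z^n(A\setminus zA)$ for some $n$.

The set $A\setminus zA$ is finite, so $\langle z\rangle$ has a finite number $r$ of orbits in $O$, all of them infinite. The group $L$ acts on $O$ through the centralizer of $z$ in $\mathrm{Sym}(O)$, which is $\mz^r\rtimes\mathrm{Sym}(r)$. Thus $O$ is tame.
\end{proof}

\begin{lemma}\label{index}
Let $L_0$ be a normal subgroup of finite index in a finitely generated subgroup $L$ of $\Gamma$. Then $W(L)\subset W(L_0)$.
\end{lemma}

\begin{proof}
A wild $L$-orbit $O$ is a finite union of $L_0$-orbits $O_1,\dots,O_r$, which $L$ permutes transitively. Suppose that some $O_i$ is contained, up to a finite set, in $A$ or in its complement. Since $L$ commensurates $A$, all the $O_j$ are then contained in that same side up to a finite set, and $O$ is not cut. So all the $O_i$ are cut.

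If $L_0$ acts on one of them through a virtually abelian group, then by conjugation it does so on all of them. Hence $L$ acts on $O$ through a virtually abelian group, a contradiction.
\end{proof}

\subsection{Bounded conjugacy classes}

\begin{proposition}\label{bounded}
Let $G$ be a finitely generated group, and let $\lambda,\mu\colon G\to\Gamma$ be homomorphisms whose images commute. Let $y\in\Gamma$ commute with $\lambda(g)\mu(g)$ for every $g\in G$. Then there are an integer $m\geq1$ and a normal subgroup $G_1$ of $G$, with $G/G_1$ virtually abelian, such that $\ell$ is bounded on
$$\{\lambda(g)^{-1}y^m\lambda(g): g\in G_1\}.$$
\end{proposition}

\begin{proof}
Set $L=\lambda(G)$. By Lemma \ref{centralizer}, there is a normal subgroup $G_0$ of finite index in $G$ such that $\mu(G_0)$ acts trivially on $W(L)$. The finitely generated group
$$\Delta=\{\lambda(g)\mu(g):g\in G_0\}$$
induces on $W(L)$ the same permutations as $\lambda(G_0)$. Lemma \ref{index} then gives $W(L)\subset W(\Delta)$. The element $y$ centralizes $\Delta$. By Lemma \ref{centralizer} again, some power $v=y^m$ with $m\geq 1$ acts trivially on $W(\Delta)$, hence on $W(L)$.

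Let $G_1$ be the kernel of the action of $G$, through $\lambda$, on the union of the tame orbits of $L$. There are finitely many of these, so $G/G_1$ is virtually abelian. Let $u\in\lambda(G_1)$ and set $S=A\sd uA$. The set $S$ is disjoint from the tame orbits. By Lemma \ref{basic}(3), all but at most $M$ of its points lie in $W(L)$, where $v$ acts trivially. So $|S\sd vS|\leq2M$. Since $uA=A\sd S$, we obtain
$$\ell(u^{-1}vu)=|uA\sd vuA|\leq|A\sd vA|+|S\sd vS|\leq\ell(v)+2M. \qedhere$$
\end{proof}

\section{Loop braid groups and cube complexes}

Consider a free product $G*H$. For $w\in G*H$ let $\iota_w$ be the inner automorphism $x\mapsto wxw^{-1}$. For $g\in G$ let $\pi_g$ be the partial conjugation which fixes $G$ and sends each $h\in H$ to $g^{-1}hg$.

\begin{proposition}\label{partial}
Let $G$ be finitely generated and not virtually abelian, and let $h\in H$ have infinite order. A subgroup of $\Aut(G*H)$ which contains $\iota_h$ and all the $\iota_g$ and $\pi_g$, $g\in G$, has no proper action on a CAT(0) cube complex.
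\end{proposition}

\begin{proof}
The maps $\lambda(g)=\iota_g$ and $\mu(g)=\pi_g$ are homomorphisms. Their images commute because $\pi_g$ fixes $G$. The automorphism $\iota_g\pi_g$ fixes $h$, so it commutes with $y=\iota_h$.

Given an action on a CAT(0) cube complex, Proposition \ref{bounded} shows that $\ell$ is bounded on the inner automorphisms associated with the elements $g^{-1}h^mg$, $g\in G_1$. The group $G_1$ is infinite. Indeed a finitely generated finite-by-(virtually abelian) group is virtually abelian, and $G$ is not. The elements $g^{-1}h^mg$ are pairwise distinct by the normal form in a free product, and $G*H$ has trivial centre. So $\ell$ is bounded on an infinite set.
\end{proof}

\begin{proof}[Proof of Theorem \ref{loops}]
For $n\geq3$ apply Proposition \ref{partial} with $G=\langle x_1,x_2\rangle$, $H=\langle x_3,\dots,x_n\rangle$ and $h=x_3$. All the automorphisms involved belong to $P\Sigma_n$, hence to $LB_n$.

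The group $LB_1$ is trivial. By Nielsen's theorem an automorphism of $\F{2}$ which acts trivially on the abelianization is inner, so $P\Sigma_2\cong\F{2}$. Hence $LB_2$ is finitely generated and virtually free, and acts properly on a tree.
\end{proof}

Proposition \ref{partial} also applies to the automorphism group of the free product of $n\geq5$ copies of $\mz/2\mz$: take for $G$ the product of the first three factors. Finally we check that Theorem \ref{retracts} has no cubical analogue, even for a single edge.

\begin{corollary}
Let $\Delta$ be the diagonal of $\F{2}\times\F{2}$. The amalgam over retracts
$$\Gamma=(\F{2}\times\F{2})*_\Delta(\Delta\times\mz)$$
has the Haagerup property and acts freely on a product of three trees. It has no proper action on any CAT(0) cube complex.
\end{corollary}

\begin{proof}
The Haagerup property follows from Proposition \ref{amalgam}. Let $y$ generate the factor $\mz$, so that $\Gamma=\langle\F{2}\times\F{2},y\mid[y,\Delta]=1\rangle$. Killing $y$ gives a map to $\F{2}\times\F{2}$ whose kernel acts freely on the Bass--Serre tree of this HNN-extension. So $\Gamma$ acts freely on the product of this tree with two Cayley trees of $\F{2}$.

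Apply Proposition \ref{bounded} with $\lambda(g)=(g,1)$ and $\mu(g)=(1,g)$. By Britton's lemma the elements $\lambda(g)^{-1}y^m\lambda(g)$ are pairwise distinct, and $G_1$ is infinite. So no action of $\Gamma$ on a CAT(0) cube complex is proper.
\end{proof}

\begin{remark}\label{FP}
For $n\geq2$, the group of Formanek and Procesi considered in \cite{Gautero} is
$$\Gamma=\langle x_j,t_j,y\ \mid\ [x_i,t_j]=1,\ t_j^{-1}yt_j=yx_j,\ 1\leq i,j\leq n\rangle .$$
Let $\lambda,\mu\colon\F{n}\to\Gamma$ send the $j$-th generator to $x_j^{-1}$ and to $t_j$ respectively. Their images commute, and $y^{-1}\mu(g)y=\lambda(g)\mu(g)$ for all $g$. Thus $\Gamma$ is an HNN-extension of $\F{n}\times\F{n}$ over two retracts. By Theorem \ref{retracts} it has the Haagerup property, as stated in \cite{Gautero}.

However $\Gamma$ has no proper action on a CAT(0) cube complex. Given an action, write $L=\lambda(\F{n})$ and $L'=\mu(\F{n})$. By Lemma \ref{centralizer}, the elements $g$ such that
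\begin{itemize}
\item $\lambda(g)$ acts trivially on the tame orbits of $L$ and on $W(L')$, and
\item $\mu(g)$ acts trivially on the tame orbits of $L'$ and on $W(L)$
\end{itemize}
form a normal subgroup of $\F{n}$ with virtually abelian quotient. Choose $g\neq1$ in it. Let $c(\gamma)$ be the number of cut orbits of $\langle\gamma\rangle$. By Lemma \ref{basic} it is finite and invariant under conjugation.

The cut orbits of $\lambda(g)$ lie in $W(L)$ and are fixed pointwise by $\mu(g)$. Those of $\mu(g)$ lie in $W(L')$ and are fixed pointwise by $\lambda(g)$. They are thus distinct cut orbits of $\lambda(g)\mu(g)$, and
$$c(\mu(g))=c(\lambda(g)\mu(g))\geq c(\lambda(g))+c(\mu(g)).$$
So $c(\lambda(g))=0$. By Lemma \ref{basic}(3), $\ell$ is bounded on the infinite cyclic group $\langle\lambda(g)\rangle$.
\end{remark}

\begin{thebibliography}{99}

\bibitem{AD} Y.~Antol\'{\i}n and D.~Dreesen, \emph{The Haagerup property is stable under graph products}, arXiv:1305.6748.

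\bibitem{Burger} M.~Burger, \emph{Kazhdan constants for $\mathrm{SL}(3,\mz)$}, J. Reine Angew. Math. 413 (1991), 36--67.

\bibitem{CN} I.~Chatterji and G.~Niblo, \emph{From wall spaces to CAT(0) cube complexes}, Internat. J. Algebra Comput. 15 (2005), 875--885.

\bibitem{Cherix} P.-A.~Cherix, M.~Cowling, P.~Jolissaint, P.~Julg and A.~Valette, \emph{Groups with the Haagerup property}, Progress in Mathematics 197, Birkh\"auser, 2001.

\bibitem{Cornulier} Y.~Cornulier, \emph{Group actions with commensurated subsets, wallings and cubings}, arXiv:1302.5982.

\bibitem{Damiani} C.~Damiani, \emph{A journey through loop braid groups}, Expo. Math. 35 (2017), 252--285.

\bibitem{DG} S.~Das and P.~S.~Ghosh, \emph{Stability of Haagerup property under graph product}, arXiv:2602.03568.

\bibitem{Gal} \'S.~R.~Gal, \emph{a-T-menability of groups acting on trees}, Bull. Austral. Math. Soc. 69 (2004), 297--303.

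\bibitem{Gautero} F.~Gautero, \emph{A non-trivial example of a free-by-free group with the Haagerup property}, arXiv:1008.3766.

\bibitem{Haettel} T.~Haettel, \emph{Virtually cocompactly cubulated Artin--Tits groups}, Int. Math. Res. Not. (2021), 2919--2961.

\bibitem{HP} F.~Haglund and F.~Paulin, \emph{Simplicit\'e de groupes d'automorphismes d'espaces \`a courbure n\'egative}, Geom. Topol. Monogr. 1 (1998), 181--248.

\bibitem{HJP} J.~Huang, K.~Jankiewicz and P.~Przytycki, \emph{Cocompactly cubulated 2-dimensional Artin groups}, Comment. Math. Helv. 91 (2016), 519--542.

\bibitem{KM} O.~Kharlampovich and A.~Myasnikov, \emph{Limits of relatively hyperbolic groups and Lyndon's completions}, J. Eur. Math. Soc. 14 (2012), 659--680.

\bibitem{Nica} B.~Nica, \emph{Cubulating spaces with walls}, Algebr. Geom. Topol. 4 (2004), 297--309.

\bibitem{Popa} S.~Popa, \emph{Strong rigidity of $\mathrm{II}_1$ factors arising from malleable actions of w-rigid groups, I}, Invent. Math. 165 (2006), 369--408.

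\end{thebibliography}

\end{document}
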